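\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\rbx}{\hfill{\rule{1ex}{1ex}}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\tr}{{\rm tr}\,}

\begin{document}

\begin{center}
{\Large\textbf{On the spectra of unstable resonator operators at large
Fresnel numbers}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{5mm}

\begin{abstract}
The integral operators of hard-edged unstable laser resonators are
studied as the Fresnel number tends to infinity. The main tool is an
exact formula, obtained by a complex dilation, which transfers the
Fredholm determinant from the mirror to its exterior. It is proved that
for strip mirrors one mode separates from all others, whereas for
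circular mirrors the two dominant modes change places near every large
integer value of the equivalent Fresnel number $N_{eq}$. This confirms
predictions made in the 1970s by formal edge wave expansions. The limit
distribution of the whole spectrum is also found. In each symmetry class
the eigenvalues become equidistributed on the circles of radii
$M^{-1},M^{-3},M^{-5},\ldots$, where $M$ is the magnification, and each
circle attracts $\log_MN_{eq}+O(1)$ of them.
\end{abstract}

\section*{Introduction}

Unstable resonators were introduced by Siegman \cite{Si65} and are widely
used in high power lasers. In such a resonator the beam is magnified by a
factor $M>1$ at each transit, and part of it escapes past the edge of a
mirror. In the Fox--Li model \cite{FL61}, the transverse modes are the
eigenfunctions of a compact non-normal integral operator. Set
$\lambda:=\ln M$ and let $\Omega_d$ be the unit ball of $\mathbb{R}^d$,
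where $d=1$ for strip mirrors and $d=2$ for circular ones. The operator
acts in $\mathbb{L}_2(\Omega_d)$ by
\begin{equation}\label{U}
\mathbf{U}_du(x):=\Big(\frac{\tau}{2\pi i\sinh\lambda}\Big)^{d/2}
\int_{\Omega_d}
e^{\frac{i\tau}{2\sinh\lambda}[(|x|^2+|y|^2)\cosh\lambda-2x\cdot y]}
u(y)\,dy .
\end{equation}
Here $\tau=2\pi N_{eq}$, and $N_{eq}$ is the equivalent Fresnel number
\cite[Chapter 22]{Si86}. A mode with eigenvalue $\gamma$ loses the
fraction $1-|\gamma|^2$ of its power per transit. Eigenvalues of maximal
modulus are called \emph{dominant}. Geometrical optics gives the value
$M^{-d/2}$ for the dominant eigenvalue, and the problem is to find what
really happens as $\tau\to\infty$.

Early computations \cite{SS69,SM70} showed that the dominant mode is
repeatedly overtaken by another one as $N_{eq}$ grows. In 1973, Horwitz
\cite{Ho73} represented the modes of the strip resonator by finite sums of
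edge waves. He arrived at a polynomial equation for the eigenvalues and
predicted that these \emph{mode crossings} eventually stop. For circular
mirrors, treated in a similar way by Butts and Avizonis \cite{BA78}, the
crossings are expected to go on indefinitely; see also \cite{Si86,So86}.
Edge wave sums were developed further by Southwell \cite{So86}, by Berry,
Storm and van Saarloos \cite{BSS01} and by Berry \cite{Be03}.

These arguments are formal, and we know of no proof of either prediction.
An approximate solution of the eigenvalue equation says little here,
because the operator is far from normal. Indeed, the rigorous work of
Landau \cite{La76,La77} on laser operators concerns approximate
eigenvalues, which need not be close to the spectrum. The theory of open
quantum maps with smooth cut-offs \cite{No11} does not apply either, since
the effects in question are produced by the sharp edge. A proof has to
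deal with three difficulties.
\begin{itemize}
\item The kernel in \eqref{U} oscillates rapidly, and the number of
relevant transits grows like $\ln\tau$.
\item Waves diffracted any number of times have to be controlled.
\item In the inner part of the spectrum the leading terms cancel, and one
has to show that the terms which remain do not vanish identically.
\end{itemize}

We observe that each symmetry component of $\mathbf{U}_d$ is the analytic
continuation, to an imaginary length, of a positive operator on an
interval. For a real length the determinant on the interval is easily
expressed by a determinant on the complementary half-line. This identity
survives the continuation, and the new kernel decays exponentially.
Theorem \ref{strip} below establishes mode separation for strip mirrors,
and Theorem \ref{disc} establishes the persistence of crossings for
circular mirrors. Theorem \ref{rings} describes the rest of the spectrum,
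which concentrates on the circles $|\gamma|=M^{-2j-1}$, $j\geq0$. The first
circle is already visible in Horwitz's equation. We have not met the others
in the literature. A related logarithmic accumulation of resonances, caused
by homoclinic trajectories, is studied in \cite{BFRZ18}.

The exposition proceeds as follows. Section \ref{s1} connects the
operators \eqref{U} with Laguerre functions. In Section \ref{s2} we derive
the determinant identity and estimate the new kernel. Section \ref{s3}
deals with the limit of this kernel, and Section \ref{s4} with the
asymptotics of the determinant. The spectral theorems are stated and proved
in Section \ref{s5}.

\section{Resonator operators and Laguerre functions}\label{s1}

For $\nu\geq-1/2$ let $\mathbf{T}_\nu$ be the operator in
$\mathbb{L}_2(0,1)$ with the kernel
\begin{equation}\label{T}
\frac{\tau}{2i^{\nu+1}\sinh\lambda}\,
e^{\frac{i\tau}2(X+Y)\coth\lambda}
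J_\nu\Big(\frac{\tau\sqrt{XY}}{\sinh\lambda}\Big).
\end{equation}
Separate even and odd functions if $d=1$, expand in angular Fourier series
if $d=2$, and substitute $X=|x|^2$. Bessel's integral and the elementary
expressions for $J_{\pm1/2}$ give the unitary equivalences
\begin{equation}\label{sum}
\mathbf{U}_1\cong\mathbf{T}_{-1/2}\oplus\mathbf{T}_{1/2},\qquad
\mathbf{U}_2\cong\bigoplus_{n\in\mathbb{Z}}\mathbf{T}_{|n|}.
\end{equation}
The operator $\mathbf{T}_{-1/2}$ corresponds to even modes, and
$\mathbf{T}_0$ to rotationally symmetric ones.

The number $M$ is fixed throughout, and so is $\nu$ unless stated
otherwise. All asymptotic statements refer to $\tau\to\infty$. Eigenvalues
are counted with algebraic multiplicities, and powers have their principal
values. We write
\[
\Lambda:=\log_M\tau,\quad N:=\lfloor\Lambda\rfloor,\quad
\kappa:=\tau M^{-N}\in[1,M),\quad \beta_l:=2l+\nu+1 .
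\]

Let $L^\nu_l$ be the Laguerre polynomials and
\[
\psi_l(\xi):=\Big(\frac{l!}{\Gamma(l+\nu+1)}\Big)^{1/2}\xi^{\nu/2}L_l^\nu(\xi),
\qquad \varphi_l(\xi):=e^{-\xi/2}\psi_l(\xi).
\]
The functions $\varphi_l$, $l\geq0$, form an orthonormal basis of
$\mathbb{L}_2(\mathbb{R}^+)$. For $0<q<1$, $p:=q/(1-q^2)$ and
$\xi,\eta\in\mathbb{C}\setminus(-\infty,0]$, the Hille--Hardy formula
\cite[18.18.27]{NIST} reads
\begin{equation}\label{HH}
G_q(\xi,\eta):=\sum_{l=0}^\infty q^{\beta_l}\psi_l(\xi)\psi_l(\eta)
=p\,e^{-pq(\xi+\eta)}I_\nu\big(2p\sqrt\xi\sqrt\eta\big).
\end{equation}
In particular,
\begin{equation}\label{diag}
\sum_{l=0}^\infty q^{\beta_l}|\psi_l(\xi)|^2
=p\,e^{-2pq\,\re\xi}I_\nu(2p|\xi|).
\end{equation}
We also need the standard bound
\begin{equation}\label{bessel}
|I_\nu(w)|\leq C|w|^{-1/2}e^{|\re w|},\qquad|\arg w|<\pi .
\end{equation}
Since $1+2pq-2p=(1-q)/(1+q)>0$, relations \eqref{diag} and \eqref{bessel}
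show that for every $q<1$
\begin{equation}\label{norms}
\int_0^1|\varphi_l(aX)|^2dX+\int_0^\infty|\varphi_l(a+s)|^2ds\leq Cq^{-2l},
\end{equation}
locally uniformly in $a\in\mathbb{C}\setminus(-\infty,0]$.

Let $u\otimes v$ denote the operator with the kernel $u(s)v(t)$, without
complex conjugation. By \eqref{norms} with $q>1/M$, the series
\[
\mathbf{T}(a):=a\sum_{l=0}^\infty
M^{-\beta_l}\varphi_l(a\,\cdot)\otimes\varphi_l(a\,\cdot)
\]
defines a holomorphic family of trace class operators in
$\mathbb{L}_2(0,1)$. Formula \eqref{HH} with $q=1/M$ and the relation
$I_\nu(-iw)=i^{-\nu}J_\nu(w)$, $w>0$, give
\[
\mathbf{T}_\nu=\mathbf{T}(-i\tau).
\]
Hence the nonzero eigenvalues of $\mathbf{T}_\nu$ are the reciprocals of
the zeros of the entire function
\[
D_\nu(z):=\det(I-z\mathbf{T}_\nu).
\]
For this and other properties of determinants see \cite{Sim05}. We shall
use that if $\mathbf{A}$ is of trace class and its Hilbert--Schmidt norm
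satisfies $\|\mathbf{A}\|_2\leq1/2$, then
\begin{equation}\label{det2}
\det(I+\mathbf{A})=\exp\big\{\tr\mathbf{A}+O(\|\mathbf{A}\|_2^2)\big\}.
\end{equation}

\section{Transfer to the exterior of the mirror}\label{s2}

Put
\[
P_\nu(z):=\prod_{l=0}^\infty(1-zM^{-\beta_l}),\qquad
b_l(z):=\frac{zM^{-\beta_l}}{1-zM^{-\beta_l}} .
\]
A compact subset of $\mathbb{C}$ is called \emph{admissible} if it contains
none of the points $M^{\beta_l}$. The following identity is the basis of
the paper. For real $a$ it is the familiar passage to a complementary
minor, of the kind used for Toeplitz determinants in \cite{BW00}.

\begin{theorem}\label{transfer}
Let $a=-i\tau$ and $P_\nu(z)\neq0$. Then
\begin{equation}\label{id}
D_\nu(z)=P_\nu(z)\det(I+\mathbf{B}(z)),
\end{equation}
where
$\mathbf{B}(z):=\sum_lb_l(z)\,\varphi_l(a+\cdot)\otimes\varphi_l(a+\cdot)$
acts in $\mathbb{L}_2(\mathbb{R}^+)$.
\end{theorem}
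\textbf{Proof.} Suppose first that $a>0$. Let
$\mathbf{K}:=\sum_lM^{-\beta_l}\varphi_l\otimes\varphi_l$ and let $\chi$
be the characteristic function of $(a,\infty)$. The operator
$\mathbf{T}(a)$ is unitarily equivalent to the compression of $\mathbf{K}$
to $\mathbb{L}_2(0,a)$. Therefore
\begin{align*}
\det(I-z\mathbf{T}(a))&=\det(I-z\mathbf{K}+z\mathbf{K}\chi)\\
&=P_\nu(z)\det\big(I+\chi z\mathbf{K}(I-z\mathbf{K})^{-1}\chi\big).
\end{align*}
After a translation by $a$, the last determinant becomes
$\det(I+\mathbf{B}(z))$. By \eqref{norms}, the series for $\mathbf{B}(z)$
converges in the trace norm, locally uniformly in
$a\in\mathbb{C}\setminus(-\infty,0]$. Both sides are thus holomorphic in
$a$, and we may put $a=-i\tau$. \rbx

\medskip
From now on $a=-i\tau$. The kernel of $\mathbf{B}(z)$ is
\[
e^{i\tau}e^{-(s+t)/2}\mathcal{G}(a+s,a+t),\qquad
\mathcal{G}(\xi,\eta):=\sum_lb_l(z)\psi_l(\xi)\psi_l(\eta).
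\]
Set $q_n:=M^{-n}$. Since
$b_l=\sum_{n=1}^Nz^nq_n^{\beta_l}+z^Nq_N^{\beta_l}b_l$, one has
\begin{equation}\label{split}
\mathcal{G}=\sum_{n=1}^Nz^nG_{q_n}+z^N\mathcal{R},\qquad
\mathcal{R}(\xi,\eta):=\sum_lb_l(z)q_N^{\beta_l}\psi_l(\xi)\psi_l(\eta).
\end{equation}
Note that $q_N=\kappa/\tau$. We abbreviate
$\partial^{jk}:=\partial_\xi^j\partial_\eta^k$ and fix a number $\theta$
with $1/(M+1)<\theta<1/2$.

\begin{proposition}\label{est}
Let $j,k\geq0$ and let $z$ range over an admissible set. For large $\tau$,
all $s,t\geq0$ and $1\leq n\leq N$,
\begin{align}
|\partial^{jk}G_{q_n}(a+s,a+t)|&\leq
C\tau^{-1/2}q_n^{j+k+1/2}e^{\theta(s+t)},\label{estG}\\
|\partial^{jk}\mathcal{R}(a+s,a+t)|&\leq
C\tau^{-1-j-k}e^{\theta(s+t)}.\label{estR}
\end{align}
\end{proposition}
\textbf{Proof.} The number $\omega:=\sqrt{a+s}\,\sqrt{a+t}$ satisfies
\begin{equation}\label{omega}
0\leq\re\omega\leq(s+t)/2,\qquad|\im\omega|\geq\tau .
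\end{equation}
Indeed, write the two roots as $u_1-iv_1$ and $u_2-iv_2$. Then
$u_h\geq v_h>0$ and $2u_hv_h=\tau$ for $h=1,2$, whence
$|v_1-v_2|\leq|u_1-u_2|$. It remains to note that
$\re\omega=u_1u_2-v_1v_2$, that
$s+t-2\,\re\omega=(u_1-u_2)^2-(v_1-v_2)^2$, and that
$|\im\omega|=u_1v_2+u_2v_1\geq2(u_1v_1u_2v_2)^{1/2}$.

Let $q=q_n$, and let $\xi$ and $\eta$ lie within the distance
$1/(2q)\leq\tau/2$ from $a+s$ and $a+t$, respectively. Then
$|\sqrt\xi\sqrt\eta|\geq\tau/2$ and
\[
|\sqrt\xi\sqrt\eta-\omega|\leq
\frac Cq\Big(\frac{|\omega|}{|a+s|}+\frac{|\omega|}{|a+t|}\Big)
\leq\frac Cq\Big(1+\frac{s+t}\tau\Big).
\]
We have $q\leq p\leq Cq$ and $p(1-q)=q/(1+q)\leq1/(M+1)$. Hence
\eqref{HH}, \eqref{bessel} and \eqref{omega} yield
\[
|G_q(\xi,\eta)|\leq Cq(q\tau)^{-1/2}
\exp\Big\{\Big(\frac1{M+1}+\frac C\tau\Big)(s+t)\Big\},
\]
and \eqref{estG} follows from Cauchy's inequalities.

Now let $\xi$ and $\eta$ lie within the distance $\tau/2$ from $a+s$ and
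$a+t$. For $q=q_N$ the right-hand side of \eqref{diag} is at most
$C\tau^{-1}e^{Cs/\tau}$. The numbers $b_l(z)$ are uniformly bounded, so the
Cauchy--Schwarz inequality gives
$|\mathcal{R}(\xi,\eta)|\leq C\tau^{-1}e^{C(s+t)/\tau}$. Cauchy's
inequalities now give \eqref{estR}. \rbx

\begin{corollary}\label{graded}
Let $\rho:=\max\{0,\log_M|z|\}$ and
$\alpha_j:=\max\{(\rho-1)/2-j,\,-1/4\}$. On admissible sets,
\begin{equation}\label{gr}
|\partial^{jk}\mathcal{G}(a+s,a+t)|\leq
C\tau^{\alpha_j+\alpha_k}e^{\theta(s+t)}\ln\tau .
\end{equation}
\end{corollary}
\textbf{Proof.} We have $|z|^n\leq q_n^{-\rho}$ and
$1/\tau\leq q_n\leq1$ for $n\leq N$. Thus each of the $N+1$ terms of
\eqref{split} contributes at most
$C\tau^{\max\{\rho-1-j-k,-1/2\}}e^{\theta(s+t)}$, and this exponent of
$\tau$ does not exceed $\alpha_j+\alpha_k$. \rbx

\section{The limit kernel and its Hankel determinants}\label{s3}

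Consider the function
\[
f(r):=rJ_\nu(2r)=\sum_{l=0}^\infty c_lr^{\beta_l},\qquad
c_l:=\frac{(-1)^l}{l!\,\Gamma(l+\nu+1)},
\]
and put, for $r>0$ and $|z|>M^{1/2}$,
\begin{equation}\label{W}
W(z,r):=\sum_{n=0}^\infty z^{-n}f(M^nr)
+\sum_{l=0}^\infty b_l(z)c_lr^{\beta_l}.
\end{equation}
Since $(r\partial_r)^jf(r)=O(r^{j+1/2})$ as $r\to\infty$, the series for
$W_j:=(r\partial_r)^jW$ converges if $|z|>M^{j+1/2}$. Its sum is
meromorphic in $z$ and continuous in $r$. For $|z|>M^{j+k+1/2}$ set
\[
F_{jk}(z,r):=\partial_X^j\partial_Y^k
\Big[(XY)^{-1/2}W\big(z,r\sqrt{XY}\big)\Big]_{X=Y=1}.
\]

\begin{proposition}\label{limit}
Let $z$ range over an admissible subset of $\{|z|>M^{j+k+1/2}\}$. Then
\[
\tau^{1+j+k}z^{-N}\partial^{jk}\mathcal{G}(a+s,a+t)
\]
is bounded by $Ce^{\theta(s+t)}$. It equals
$i^{j+k-\nu}F_{jk}(z,\kappa)+o(1)$, uniformly in $z$ and in bounded $s,t$.
\end{proposition}
\textbf{Proof.} By \eqref{estG}, the term of \eqref{split} with the index
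$N-n$ contributes at most $C(M^{j+k+1/2}/|z|)^ne^{\theta(s+t)}$. Together
with \eqref{estR} this proves the bound and allows us to pass to the limit
term by term.

Let $|X-1|,|Y-1|\leq1/2$. For fixed $n$ we have
$q_{N-n}=\kappa M^n/\tau$, so \eqref{HH} gives
\[
\tau G_{q_{N-n}}(aX,aY)
=i^{-\nu}(XY)^{-1/2}f\big(M^n\kappa\sqrt{XY}\big)+o(1).
\]
For fixed $l$, the leading term $(-\xi)^l/l!$ of $L^\nu_l(\xi)$ gives
\[
\tau q_N^{\beta_l}\psi_l(aX)\psi_l(aY)
=i^{-\nu}(XY)^{-1/2}c_l\big(\kappa\sqrt{XY}\big)^{\beta_l}+o(1).
\]
The left-hand side here is $O(4^{-l})$ uniformly in $\tau$, by
\eqref{diag} with $q=2q_N$. Hence the last relation can be multiplied by
$b_l(z)$ and summed over $l$. All these relations are uniform in $X,Y$ and
can be differentiated. Finally, $\partial_\xi=(i/\tau)\partial_X$, and
$\xi=a+s$ corresponds to $X=1+is/\tau\to1$. \rbx

\medskip
Introduce the Hankel determinants
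\[
H_0:=1,\qquad H_m(z,r):=\det\big[W_{j+k}(z,r)\big]_{j,k=0}^{m-1},
\quad|z|>M^{2m-3/2}.
\]
At $X=1$ the operation $u\mapsto\partial_X^j(X^{-1/2}u)$ is a monic
polynomial of degree $j$ in $X\partial_X$. Moreover, $X\partial_X$ acts on
$W(z,r\sqrt{XY})$ as $\frac12r\partial_r$. Row and column operations
therefore give
\begin{equation}\label{FH}
\det[F_{jk}]_{j,k=0}^{m-1}=2^{-m(m-1)}H_m .
\end{equation}

\begin{proposition}\label{nonzero}
For every $m\geq1$ and $r>0$, the function $P_\nu(z)H_m(z,r)$ is
holomorphic in $|z|>M^{2m-3/2}$ and does not vanish identically.
\end{proposition}
\textbf{Proof.} At $z=M^{\beta_l}$ the matrix $[W_{j+k}]$ has a simple
pole. Its residue is a multiple of the rank one matrix $[\beta_l^{j+k}]$.
So the poles of $H_m$ are at most simple and are cancelled by $P_\nu$.

It follows from \eqref{W} that $W(z,Mr)=zW(z,r)$. Let $z=M^\sigma$, where
$\sigma>2m-1$ is real and different from all $\beta_l$. Then
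$r^{-\sigma}W(z,r)$ is a $\lambda$-periodic function of $\ln r$. Put
$y_n:=2\pi n/\lambda$. For $\varsigma=\sigma+iy_n$, termwise integration
gives
\[
\int_1^Mr^{-\varsigma-1}W(z,r)\,dr
=\int_1^\infty r^{-\varsigma}J_\nu(2r)\,dr
+\sum_l\frac{c_l}{\beta_l-\varsigma}.
\]
The right-hand side is the meromorphic continuation of the integral
\[
\mu(\varsigma):=\int_0^\infty r^{-\varsigma}J_\nu(2r)\,dr
=\frac{\Gamma((\nu+1-\varsigma)/2)}{2\,\Gamma((\nu+1+\varsigma)/2)},
\qquad-\tfrac12<\re\varsigma<\nu+1,
\]
see \cite[10.22.43]{NIST}. By Stirling's formula,
$\mu(\sigma+iy)=O(|y|^{-\sigma})$ as $|y|\to\infty$. The Fourier series
can thus be differentiated $2m-2$ times:
\[
W_j(M^\sigma,r)=\frac1\lambda\sum_{n\in\mathbb{Z}}
(\sigma+iy_n)^j\mu(\sigma+iy_n)\,r^{\sigma+iy_n},\qquad j\leq2m-2 .
\]
In the Hankel determinant, row and column operations replace the factor
$(\sigma+iy_n)^{j+k}$ by $(iy_n)^{j+k}$.

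Choose $\sigma=\nu+2A$ with a large integer $A$. The reflection formula
gives
\[
\frac{\mu(\sigma+iy)}{\mu(\sigma)}=\frac1{\cosh(\pi y/2)}\cdot
\frac{\Gamma(A+\frac12)\,\Gamma(A+\nu+\frac12)}
{\Gamma(A+\frac12+\frac{iy}2)\,\Gamma(A+\nu+\frac12+\frac{iy}2)} .
\]
For fixed $y$ and $A\to\infty$ the second factor is $A^{-iy}(1+o(1))$. Its
modulus does not increase with $A$, because
$|\Gamma(x)/\Gamma(x+iy)|^2=\prod_{l\geq0}(1+y^2/(x+l)^2)$ for $x>0$. This
provides a summable majorant for the series above. Since
$\ln(A+1)-\ln A\to0$, we can let $A\to\infty$ along a sequence for which
$\ln(r/A)\to0$ modulo $\lambda$. Along this sequence,
\[
\Big(\frac{\lambda}{\mu(\sigma)r^\sigma}\Big)^mH_m(M^\sigma,r)
\longrightarrow i^{m(m-1)}
\det\bigg[\sum_{n\in\mathbb{Z}}\frac{y_n^{j+k}}{\cosh(\pi y_n/2)}
\bigg]_{j,k=0}^{m-1}.
\]
The last determinant is the Gram determinant of $1,y,\ldots,y^{m-1}$ for a
positive measure with infinite support. Hence it is positive. \rbx

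\section{Asymptotics of the Fredholm determinant}\label{s4}

We first reduce the determinant in \eqref{id} to a finite one. A
determinant of order zero is understood to be $1$.

\begin{proposition}\label{schur}
Let $z$ range over an admissible subset of
$\{M^{2m-3/2}<|z|<M^{2m+1}\}$ if $m\geq1$, or of $\{|z|<M\}$ if $m=0$.
Then
\begin{equation}\label{finite}
\det(I+\mathbf{B}(z))=E(z)
\det\big[\delta_{jk}+e^{i\tau}z^N\tau^{-1-j-k}V_{jk}(z)\big]_{j,k=0}^{m-1},
\end{equation}
where $E=1+o(1)$ and $V_{jk}=i^{j+k-\nu}F_{jk}(z,\kappa)+o(1)$ uniformly
in $z$.
\end{proposition}
\textbf{Proof.} The functions $e_j(s):=(-1)^jL^0_j(s)e^{-s/2}$ are
orthonormal. By Rodrigues' formula and integration by parts,
\[
(\mathbf{B}e_k)(s)=e^{i\tau}e^{-s/2}\int_0^\infty\frac{t^ke^{-t}}{k!}\,
\partial^{0k}\mathcal{G}(a+s,a+t)\,dt,
\]
\[
B_{jk}:=\langle\mathbf{B}e_k,e_j\rangle
=e^{i\tau}\int_0^\infty\!\!\int_0^\infty\frac{s^jt^ke^{-s-t}}{j!\,k!}\,
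\partial^{jk}\mathcal{G}(a+s,a+t)\,ds\,dt .
\]
For $j,k<m$, Proposition \ref{limit} applies and gives
\begin{equation}\label{Bjk}
B_{jk}=e^{i\tau}z^N\tau^{-1-j-k}
\big(i^{j+k-\nu}F_{jk}(z,\kappa)+o(1)\big).
\end{equation}

Let $\Pi$ be the orthogonal projection onto the orthogonal complement of
$e_0,\ldots,e_{m-1}$. It annihilates the functions $s^je^{-s/2}$, $j<m$.
Hence, when $\Pi$ is applied, $\mathcal{G}(a+s,a+t)$ can be replaced by its
Taylor remainder of order $m$ at $s=0$. By \eqref{gr},
\[
\|\Pi\mathbf{B}e_k\|\leq C\tau^{\alpha_m+\alpha_k}\ln\tau .
\]
Taking the remainders in both variables, we obtain
$\Pi\mathbf{B}\Pi=\Pi\widetilde{\mathbf{B}}\Pi$, where the kernel of
$\widetilde{\mathbf{B}}$ is bounded by
\[
C\tau^{2\alpha_m}(st)^me^{-(1/2-\theta)(s+t)}\ln\tau .
\]
The operator $\widetilde{\mathbf{B}}$ differs from $\mathbf{B}$ by a finite
sum of rank one operators. As for $\mathbf{B}$, its trace is the integral
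of the kernel over the diagonal. Since $I-\Pi$ has rank $m$, it follows
that
\begin{equation}\label{small}
\|\Pi\mathbf{B}\Pi\|_2+|\tr\Pi\mathbf{B}\Pi|\leq C\tau^{2\alpha_m}\ln\tau .
\end{equation}
On our compact set $\alpha_m\leq-c<0$. By \eqref{det2},
$E:=\det(I+\Pi\mathbf{B}\Pi)=1+o(1)$. The Schur complement formula now
gives
\[
\det(I+\mathbf{B})=E\det\big[\delta_{jk}+B_{jk}-
\langle\mathbf{B}\Pi(I+\Pi\mathbf{B}\Pi)^{-1}\Pi\mathbf{B}e_k,e_j\rangle
\big]_{j,k=0}^{m-1}.
\]
The kernel of $\mathbf{B}$ is symmetric and the $e_j$ are real, so the last
term in the brackets is $O(\tau^{\alpha_j+\alpha_k+2\alpha_m}\ln^2\tau)$.
For $j,k<m$ we have $\alpha_j+\alpha_k=\rho-1-j-k$, and $\tau^\rho$ is
comparable with $|z|^N$. Thus this term is absorbed by the error in
\eqref{Bjk}. \rbx

\medskip
Let $\mathbb{A}_0:=\{|z|<M\}$ and
$\mathbb{A}_m:=\{M^{2m-1}<|z|<M^{2m+1}\}$ for $m\geq1$.

\begin{theorem}\label{asym}
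Let $m\geq0$ and $C_m:=i^{m(m-1-\nu)}2^{-m(m-1)}$. Uniformly on compact
subsets of $\mathbb{A}_m$,
\begin{equation}\label{main}
D_\nu(z)=C_m\,e^{im\tau}z^{mN}\tau^{-m^2}
\big(P_\nu(z)H_m(z,\kappa)+o(1)\big).
\end{equation}
\end{theorem}
\textbf{Proof.} On $\mathbb{A}_m$ we have $|z|^N\tau^{-1-2j}\to\infty$ for
all $j<m$. So the terms $\delta_{jk}$ in \eqref{finite} can be included in
the errors of $V_{jk}$. Since $\sum_{j<m}(1+2j)=m^2$, relations \eqref{id}
and \eqref{FH} give \eqref{main} on admissible sets. The remainder in
\eqref{main} is holomorphic in $\mathbb{A}_m$, and the maximum principle
extends the estimate to neighbourhoods of the points $M^{\beta_l}$. \rbx

\section{Spectral properties of unstable resonators}\label{s5}

We start with the distribution of the eigenvalues in one symmetry class.

\begin{theorem}\label{rings}
Let $M>1$ and $\nu\geq-1/2$.
\begin{enumerate}
\item If $m\geq0$ and $M^{-2m-1}<\varrho<M^{-2m+1}$, then $\mathbf{T}_\nu$
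has $m\Lambda+O(1)$ eigenvalues with $|\gamma|>\varrho$.
\item For every continuous function $g$ with compact support in
$\mathbb{C}\setminus\{0\}$, the sum over the eigenvalues of
$\mathbf{T}_\nu$ satisfies
\[
\lim_{\tau\to\infty}\frac1\Lambda\sum_\gamma g(\gamma)
=\sum_{j=0}^\infty\frac1{2\pi}\int_0^{2\pi}g(M^{-2j-1}e^{i\phi})\,d\phi .
\]
\end{enumerate}
\end{theorem}
\textbf{Proof.} It suffices to consider sequences $\tau\to\infty$ along
which $\kappa$ tends to some $\kappa_0\in[1,M]$. By Proposition
\ref{nonzero}, the zeros of $P_\nu H_m(\cdot,\kappa_0)$ in $\mathbb{A}_m$
are isolated. Choose circles $|z|=R_1$ and $|z|=R_2$ in $\mathbb{A}_m$,
with $R_1<1/\varrho<R_2$, which avoid these zeros. By \eqref{main} and the
argument principle, the number of zeros of $D_\nu$ inside either circle
eventually differs from $mN$ by a constant. This proves the first
assertion.

The subharmonic functions $\Lambda^{-1}\ln|D_\nu|$ are locally uniformly
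bounded above, by \eqref{main} and the maximum principle. Again by
\eqref{main}, they converge almost everywhere to
\[
\sum_{j=0}^\infty\max\{0,\ \ln|z|-(2j+1)\lambda\}.
\]
A sequence of subharmonic functions which is locally uniformly bounded
above, and does not tend locally uniformly to $-\infty$, has a subsequence
converging in $\mathbb{L}_{1,loc}$ \cite[Theorem 4.1.9]{Hor83}. Hence our
convergence holds in $\mathbb{L}_{1,loc}$. Applying the Laplacian and
putting $\gamma=1/z$, we get the second assertion. \rbx

\begin{remark}
\rm By Hurwitz's theorem, the boundedly many eigenvalues between
consecutive circles follow the reciprocals of the zeros of
$P_\nu H_m(\cdot,\kappa)$. These zeros are periodic in $\ln\tau$. The
values $M^{-\beta_l}$ of the resonator with infinite mirrors are in general
not limits of eigenvalues. For example, if $1<\beta_l<3$, then $W$ has a
pole at $M^{\beta_l}$, so that $P_\nu H_1$ does not vanish there.
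\end{remark}

The next result is the mode separation predicted by Horwitz.

\begin{theorem}\label{strip}
Let $M>1$ and $M^{-1}<\varrho<M^{-1/2}$. For all large $\tau$ the operator
$\mathbf{U}_1$ has exactly one eigenvalue $\gamma_*$ with
$|\gamma_*|>\varrho$. It is simple, its eigenfunction is even, and for
every $\varepsilon>0$
\begin{equation}\label{gstar}
\gamma_*=M^{-1/2}\Big(1-\frac{e^{i(\tau+\pi/4)}}{\sqrt{\pi\tau}}
+O(\tau^{-1+\varepsilon})\Big).
\end{equation}
The largest modulus of the remaining eigenvalues tends to $M^{-1}$.
\end{theorem}
\textbf{Proof.} By Theorem \ref{asym}, $D_\nu\to P_\nu$ in $\mathbb{A}_0$.
In this disc $P_{1/2}$ has no zeros, and $P_{-1/2}$ has only the simple
zero $z_0:=M^{1/2}$. In view of \eqref{sum}, Hurwitz's theorem and Theorem
\ref{rings} give all assertions except \eqref{gstar}.

Let $\nu=-1/2$ and $0<\varepsilon<1$. On a sufficiently small circle about
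$z_0$, the estimate \eqref{small} with $m=0$ gives
$\|\mathbf{B}\|_2+|\tr\mathbf{B}|=O(\tau^{(-1+\varepsilon)/2})$. The
function $h(z):=(1-z/z_0)\,\tr\mathbf{B}(z)$ is holomorphic inside this
circle. By \eqref{id}, \eqref{det2} and the maximum principle, we have
there $h=O(\tau^{(-1+\varepsilon)/2})$ and
\[
\frac{(1-z/z_0)D_\nu(z)}{P_\nu(z)}
=1-\frac z{z_0}+h(z)+O(\tau^{-1+\varepsilon}).
\]
Thus the zero $z_*=1/\gamma_*$ satisfies
$z_*-z_0=O(\tau^{(-1+\varepsilon)/2})$. Cauchy's inequality for $h'$ then
gives $z_*/z_0=1+h(z_0)+O(\tau^{-1+\varepsilon})$. Finally,
\[
h(z_0)=\int_0^\infty\varphi_0(a+s)^2ds
=\frac{e^{i\tau}}{\sqrt\pi}\int_0^\infty\frac{e^{-s}ds}{\sqrt{s-i\tau}}
=\frac{e^{i(\tau+\pi/4)}}{\sqrt{\pi\tau}}+O(\tau^{-3/2}),
\]
and \eqref{gstar} follows. \rbx

\medskip
For circular mirrors the geometrical value $M^{-1}$ lies on the first
circle of Theorem \ref{rings}, and the picture is different. Since the sum
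\eqref{sum} is now infinite, we need a bound which is uniform in $\nu$.

\begin{proposition}\label{higher}
There are constants $C_0$ and $\tau_0$, depending only on $M$, such that
for $\tau>\tau_0$ and all $\nu=1,2,\ldots$ the eigenvalues of
$\mathbf{T}_\nu$ satisfy $|\gamma|<M^{-1}e^{C_0/\Lambda}$.
\end{proposition}
\textbf{Proof.} For such $\nu$ one has
$2\pi I_\nu(w)=\int_{-\pi}^\pi e^{w\cos\phi+i\nu\phi}d\phi$, whence
\[
|I_\nu(w)|\leq Ce^{|\re w|}\min\{|w|,\ |\im w|^{-1/3}\}
\]
with an absolute constant $C$. For the first bound, replace $e^{w\cos\phi}$
by $e^{w\cos\phi}-1$. The second is trivial if $|\im w|\leq1$. Otherwise it
follows from van der Corput's lemma \cite[Chapter VIII, \S1.2]{St93}.
Indeed, on each of four arcs the second or the third derivative of the
phase $(\im w)\cos\phi+\nu\phi$ has modulus at least $|\im w|/\sqrt2$. The
amplitude and its total variation are at most $Ce^{|\re w|}$.

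Together with \eqref{HH} and \eqref{omega}, this gives for $q\leq1/M$ and
$\tau\geq1$
\[
|G_q(a+s,a+t)|\leq Cq\min\{q\tau,(q\tau)^{-1/3}\}\,e^{\theta(s+t)},
\]
where $C$ is independent of $\nu$. Let $|z|\leq Me^{-C_0/\Lambda}$. Then
$\mathcal{G}=\sum_{n\geq1}z^nG_{q_n}$. As soon as
$C_0/\Lambda\leq\lambda/6$, we obtain
\[
\|\mathbf{B}(z)\|\leq C\sum_{n=1}^\infty e^{-C_0n/\Lambda}
\min\{M^{\Lambda-n},M^{(n-\Lambda)/3}\}\leq C'e^{-C_0},
\]
with $C'$ depending only on $M$. If $C_0>\max\{0,\ln C'\}$, then
$I+\mathbf{B}(z)$ is invertible, and $D_\nu(z)\neq0$ by \eqref{id}. \rbx

\begin{theorem}\label{disc}
Let $M>1$, and define $x_0=x_0(\tau)$ by $x_0+\ln x_0=\ln\Lambda$.
\begin{enumerate}
\item For large $\tau$, all dominant eigenvalues of $\mathbf{U}_2$ belong
to rotationally symmetric modes and have the form
\[
\gamma=M^{-1}\exp\frac{x_0+i\vartheta+o(1)}\Lambda,\qquad
\vartheta\in\tau+\pi+2\pi\mathbb{Z},\quad|\vartheta|\leq\pi+o(1).
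\]
In particular, the spectral radius of $\mathbf{U}_2$ is
\[
M^{-1}\Big(1+\frac{\ln\Lambda-\ln\ln\Lambda+o(1)}\Lambda\Big).
\]
\item For every $\delta>0$, the dominant eigenvalue is unique and simple if
$\tau$ is large and ${\rm dist}(\tau,2\pi\mathbb{Z})\geq\delta$.
\item There is a sequence $\tau_n=2\pi n+o(1)$, $n\to\infty$, such that for
$\tau=\tau_n$ the operator $\mathbf{U}_2$ has two distinct dominant
eigenvalues.
\end{enumerate}
\end{theorem}
\textbf{Proof.} Let $\nu=0$. We apply Proposition \ref{schur} with $m=1$ in
the annulus $M^{3/4}\leq|z|\leq M^2$ and write $V:=V_{00}$. Away from the
point $z=M$,
\begin{equation}\label{D0}
D_0(z)=P_0(z)E(z)\big(1+e^{i\tau}z^N\tau^{-1}V(z)\big),\qquad
E=1+o(1),\quad V=O(1).
\end{equation}
For $\nu=0$ we have $\varphi_0(a+\cdot)=e^{-a/2}e_0$. Hence the pole of
$\mathbf{B}$ at $z=M$ is present only in the entry $B_{00}$, which is the
sum of $e^{i\tau}b_0(z)$ and a holomorphic function. By the maximum
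principle, $\|\Pi\mathbf{B}\Pi\|=o(1)$ and $E=1+o(1)$ near $z=M$ as well,
and $(1-z/M)V$ is holomorphic and uniformly bounded in the whole annulus.
Put $z=Me^{-w}$. For $w$ in a fixed small disc,
\[
e^{i\tau}z^N\tau^{-1}V(z)=e^{i\tau-\Lambda w}\,\frac{h(w)}w,
\]
where $h$ is holomorphic and uniformly bounded. Since $b_0=1/(e^w-1)$, we
have $h(0)=1$.

Write the eigenvalues of $\mathbf{T}_0$ as $\gamma=M^{-1}e^{\zeta/\Lambda}$
with $|\im\zeta|\leq\pi\Lambda$, and consider those with
$\re\zeta\geq\frac12\ln\Lambda$. By Theorem \ref{asym} with $m=0$, the
point $z=1/\gamma$ lies in our annulus. Moreover,
$|z|^N\tau^{-1}\leq C\Lambda^{-1/2}$, so \eqref{D0} forces
$|V(z)|\geq c\Lambda^{1/2}$, and hence $|1-z/M|\leq C\Lambda^{-1/2}$. Thus
$\zeta=\Lambda w$ belongs to the convex set
\[
\mathcal{D}:=\{\zeta:\ \re\zeta\geq\tfrac12\ln\Lambda,\
|\zeta|\leq C_1\Lambda^{1/2}\}
\]
with a fixed $C_1$. On this set $h(\zeta/\Lambda)=1+O(\Lambda^{-1/2})$, and
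the zeros of $D_0$ are the roots of the equations
\begin{equation}\label{lambert}
\zeta+\ln\zeta-\ln h(\zeta/\Lambda)=\ln\Lambda+i\vartheta,\qquad
\vartheta\in\tau+\pi+2\pi\mathbb{Z}.
\end{equation}
The derivative of the left-hand side is $1+o(1)$ on $\mathcal{D}$.
Therefore each $\vartheta$ gives at most one root, and this root is simple.
For $|\vartheta|\leq4\pi$ Rouch\'e's theorem shows that the root exists and
equals $x_0+i\vartheta+o(1)$.

Let $\zeta=x+iy$ be a root. The real part of \eqref{lambert} gives
\[
(1+o(1))(x-x_0)=-\tfrac12\ln(1+y^2/x^2)+O(\Lambda^{-1/2}).
\]
In particular, $x\leq x_0+o(1)$. If $|\vartheta|>4\pi$, the imaginary part
of \eqref{lambert} gives $|y|\geq3\pi$. Since $x_0\sim\ln\Lambda$, we have
$\Lambda^{-1/2}=o(x_0^{-2})$, and consequently
\begin{equation}\label{compare}
\begin{aligned}
x&=x_0-\frac{\vartheta^2+o(1)}{2x_0^2}&&\text{if }|\vartheta|\leq4\pi,\\
x&\leq x_0-\frac{9\pi^2+o(1)}{2x_0^2}&&\text{if }|\vartheta|>4\pi .
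\end{aligned}
\end{equation}
There is always a $\vartheta$ with $|\vartheta|\leq\pi$, and
$x_0=\ln\Lambda-\ln\ln\Lambda+o(1)\to\infty$. By Proposition \ref{higher},
the classes $\nu\geq1$ contain no dominant eigenvalue. Now \eqref{compare}
proves the first assertion. If ${\rm dist}(\tau,2\pi\mathbb{Z})\geq\delta$,
then one $\vartheta$ satisfies $|\vartheta|\leq\pi-\delta$ and all others
satisfy $|\vartheta|\geq\pi+\delta$. This proves the second assertion.

Finally, let $0<\delta<1$ and $\tau=2\pi n+u$, $|u|\leq\delta$, with $n$
large. By \eqref{compare}, only the roots $\zeta_\pm$ with
$\vartheta=u\pm\pi$ can be dominant. Each is simple and is the only root in
the disc $|\zeta-x_0\mp i\pi|<2$. As $D_0$ is continuous in $\tau$, both
depend continuously on $u$. They give distinct eigenvalues, because
$\zeta_+-\zeta_-=2\pi i+o(1)$. Furthermore,
\[
\re\zeta_+-\re\zeta_-=-\frac{2\pi u+o(1)}{x_0^2}.
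\]
This difference has opposite signs at $u=\pm\delta$, so it vanishes at some
$u\in(-\delta,\delta)$. Since $\delta$ is arbitrary, the third assertion
follows. \rbx

\begin{remark}
\rm The lowest loss thus tends to the geometrical value $1-M^{-d}$ for both
types of mirrors. For strips the deviation oscillates and has amplitude of
order $N_{eq}^{-1/2}$. For circular mirrors the loss is eventually smaller
than the geometrical one, and the deviation is of order
$\ln\ln N_{eq}/\ln N_{eq}$. None of our estimates is claimed to be uniform
as $M\to1$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BW00} E.~L. Basor and H. Widom, On a Toeplitz determinant identity
of Borodin and Okounkov, \emph{Integral Equations Operator Theory}
\textbf{37} (2000), 397--401.

\bibitem{Be03} M.~V. Berry, Mode degeneracies and the Petermann
excess-noise factor for unstable lasers, \emph{J. Mod. Opt.} \textbf{50}
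(2003), 63--81.

\bibitem{BSS01} M.~V. Berry, C. Storm and W. van Saarloos, Theory of
unstable laser modes: edge waves and fractality, \emph{Opt. Commun.}
\textbf{197} (2001), 393--402.

\bibitem{BFRZ18} J.-F. Bony, S. Fujii\'e, T. Ramond and M. Zerzeri,
\emph{Resonances for homoclinic trapped sets}, Ast\'erisque \textbf{405}
(2018).

\bibitem{BA78} R.~R. Butts and P.~V. Avizonis, Asymptotic analysis of
unstable laser resonators with circular mirrors, \emph{J. Opt. Soc. Am.}
\textbf{68} (1978), 1072--1078.

\bibitem{FL61} A.~G. Fox and T. Li, Resonant modes in a maser
interferometer, \emph{Bell Syst. Tech. J.} \textbf{40} (1961), 453--488.

\bibitem{Hor83} L. H\"ormander, \emph{The Analysis of Linear Partial
Differential Operators I}, Springer, 1983.

\bibitem{Ho73} P. Horwitz, Asymptotic theory of unstable resonator modes,
\emph{J. Opt. Soc. Am.} \textbf{63} (1973), 1528--1543.

\bibitem{La76} H.~J. Landau, Loss in unstable resonators, \emph{J. Opt.
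Soc. Am.} \textbf{66} (1976), 525--529.

\bibitem{La77} H.~J. Landau, The notion of approximate eigenvalues applied
to an integral equation of laser theory, \emph{Quart. Appl. Math.}
\textbf{35} (1977), 165--172.

\bibitem{No11} S. Nonnenmacher, Spectral problems in open quantum chaos,
\emph{Nonlinearity} \textbf{24} (2011), R123--R167.

\bibitem{NIST} F.~W.~J. Olver et al. (eds.), \emph{NIST Handbook of
Mathematical Functions}, Cambridge University Press, 2010.

\bibitem{SS69} R.~L. Sanderson and W. Streifer, Unstable laser resonator
modes, \emph{Appl. Opt.} \textbf{8} (1969), 2129--2136.

\bibitem{Si65} A.~E. Siegman, Unstable optical resonators for laser
applications, \emph{Proc. IEEE} \textbf{53} (1965), 277--287.

\bibitem{Si86} A.~E. Siegman, \emph{Lasers}, University Science Books,
1986.

\bibitem{SM70} A.~E. Siegman and H.~Y. Miller, Unstable optical resonator
loss calculations using the Prony method, \emph{Appl. Opt.} \textbf{9}
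(1970), 2729--2736.

\bibitem{Sim05} B. Simon, \emph{Trace Ideals and Their Applications}, 2nd
ed., American Mathematical Society, 2005.

\bibitem{So86} W.~H. Southwell, Unstable-resonator-mode derivation using
virtual-source theory, \emph{J. Opt. Soc. Am. A} \textbf{3} (1986),
1885--1891.

\bibitem{St93} E.~M. Stein, \emph{Harmonic Analysis}, Princeton University
Press, 1993.

\end{thebibliography}

\end{document}
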